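\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.2cm,bottom=2.2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\be}{\mathbf e}
\newcommand{\cb}{\mathsf b}
\newcommand{\ce}{\mathsf e}
\newcommand{\cs}{\mathsf s}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Existence, regularity and homogenization for plant tissue models\\ with immobile load-bearing cross-links}
\author{Claude}
\date{Autonomous unpublished manuscript}

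\begin{document}
\maketitle

\begin{abstract}
We study linear elasticity with coefficients governed by an ordinary differential equation in which the strain enters pointwise, coupled to a reaction-diffusion system. This describes a plant cell wall whose stiffness is set by immobile cross-links that break under the local stress. Earlier analyses either let the cross-links that determine the stiffness diffuse, or average the stress over a fixed radius. We use neither regularisation. For reaction rates of at most quadratic growth in the strain, weak solutions exist for all times and loads. For saturating rates and a smooth geometry, the solution is unique and its strain stays piecewise H\"older continuous. This is sharp: for every positive growth exponent we give an explicit solution that blows up in finite time and then has a continuum of continuations. For the non-periodic microstructure of rotated layers of microfibrils we derive the two-scale macroscopic model. The derivation holds on every time interval for saturating rates, and in general up to the blow-up time of the cell problem at each macroscopic point. The main tools are a Gr\"onwall argument that is pointwise in space and a Schauder estimate for the relative oscillation of the strain.
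\end{abstract}

\section{Introduction}

A plant cell wall is a composite of cellulose microfibrils and a pectin-rich matrix. The matrix owes much of its stiffness to calcium--pectin cross-links \cite{WHH}, and in elongating root cells the direction of the microfibrils turns across the wall \cite{And}. Mechanics and chemistry act on each other: cross-links stiffen the matrix, and stress breaks cross-links. A cross-link that carries load is attached to the network and does not move. The natural model is therefore of the form
\begin{equation}\label{core}
-\dv\big(\E^\ve(x,b)\,\be(u)\big)=0,\qquad \partial_t b=F\big(c,b,\be(u)\big),
\end{equation}
where $u$ is the displacement, $\be(u)$ the strain, $b$ the density of cross-links, $c$ the vector of diffusing species, and $\ve$ the spacing of the microfibrils.

Nothing in \eqref{core} smooths $b$, and the existing multiscale theory modifies the system. Ptashnyk and Seguin \cite{PS} consider two variants. In one, $b$ diffuses. In the other, the stress in $F$ is averaged over a ball whose radius does not depend on $\ve$, and they point out that averaging is essential to their proofs of both well-posedness and convergence. Ptashnyk \cite{P26} introduces immobile stretched cross-links with pointwise kinetics and treats rotated microfibrils. The elasticity tensor there, however, depends only on a second, diffusing population of cross-links. The obstacle is that the energy estimate controls the difference of two strains in $L^2$ by the difference of the coefficients in $L^\infty$, whereas the ordinary differential equation returns only an $L^2$ bound.

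In this work we analyse \eqref{core} itself, together with the equations for $c$. The results depend on the order $q$ of growth of $F$ in the strain, defined in \eqref{order}. Rates of order zero are called saturating. No smallness of the loads, the elastic contrast or the time interval is assumed.
\begin{itemize}
\item For $q\le2$ there is a global weak solution (Theorem~\ref{th:exist}). This covers the reaction rates of \cite{P26} with a stiffness depending on the immobile cross-links. It also covers viscous incomplete damage without a gradient term.
\item For $q=0$ and smooth geometry and data, the solution is unique and regular for all time (Theorem~\ref{th:reg}). For every $q>0$ both statements can fail (Theorem~\ref{th:blow}).
\item For $q=0$, solutions converge along subsequences, as $\ve\to0$ and on the whole time interval, to solutions of a two-scale model in which the stiffness develops its own microstructure between the fibres. For $q\le 2$ the same effective law holds at almost every point $x$ until the cell problem at $x$ blows up, whatever happens elsewhere (Theorem~\ref{th:hom}). If the two-scale model has a solution with bounded strain, it is the only one and the whole family converges (Theorem~\ref{th:uniq}).
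\end{itemize}

Systems like \eqref{core} occur in several other fields. For the bone remodelling model of Cowin and Hegedus \cite{CH}, Monnier and Trabucho \cite{MT} prove well-posedness with a mollified coefficient. Without regularisation, short-time solutions in H\"older spaces are constructed for adaptive conductivities in \cite{FCP} and for stress-driven growth in \cite{ABD}. Global solutions are obtained in \cite{HMZ} when the system is the gradient flow of a convex energy. Damage models usually contain a gradient term \cite{KRZ}, and rate-independent models without one require relaxation \cite{FG}. We know of no earlier global existence or homogenization theorem for \eqref{core} in several dimensions that needs neither a regularisation nor a variational or monotone structure.

Our proofs rest on two observations. First, by the div--curl lemma of Murat and Tartar \cite{Tar}, oscillations of the strain at a point are controlled by oscillations of $b$ \emph{at the same point}, multiplied by the limit strain there. Gr\"onwall's inequality can thus be applied at each point separately. Propagation of compactness of this kind is familiar from fluid mechanics \cite{Lio,LM}, as is the use of a weight that is only positive almost everywhere \cite{BJ}. In homogenization the argument localises in the slow variable but not in the fast one, so it requires a bounded strain in each unit cell.

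The second observation provides this bound. Once the modulus of continuity of the coefficients is fixed, the \emph{relative} H\"older oscillation of the strain is bounded linearly by the H\"older seminorm of the coefficients (Lemma~\ref{lem:schauder}). A saturating rate sees only relative oscillations, so a linear Gr\"onwall inequality results. The proof is a Campanato iteration for composite media, as in \cite{LN,DX}. The estimate is related to the improved regularity at zeros of the gradient found in \cite{Tei,CDK}.

Rotated layers of fibres were homogenized in \cite{Bri,P13,P26} through locally periodic approximations. We use ordinary two-scale convergence \cite{All,Ngu} after a change of variables, in the spirit of \cite{Ale}, and arrive at the same unit cells.

Section~\ref{sec:model} sets up the microscopic model. Existence, regularity and blow-up are treated in Section~\ref{sec:wp}, and the limit $\ve\to0$ in Section~\ref{sec:hom}. Section~\ref{sec:concl} lists what remains open. The Appendix checks our hypotheses for the calcium--pectin reactions.

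\section{Formulation of the microscopic model with immobile cross-links}\label{sec:model}

The tissue occupies a bounded Lipschitz domain $\Omega\subset\R^3$. The cell walls form an open set $\Omega_W\subset\Omega$ with $|\partial\Omega_W|=0$, the middle lamella is $\Omega_{ML}=\Omega\setminus\overline{\Omega_W}$, and $\Gamma_{\mathcal I}\subset\partial\Omega$ represents the plasma membranes.

The microstructure is that of \cite{P26}. Let $\gamma\in C^2(\R)$, and let $R(s)$ be the rotation by the angle $\gamma(s)$ about the $x_3$-axis. For $0<a<1/2$ put $Z=\{|X_1|\le\frac12,\ X_2^2+X_3^2\le a^2\}$. For $0<\ve\le1$ the microfibrils and the matrix are
\[
\Omega_F^\ve=\bigcup_k \ve R(\ve k_3)(Z+k),\qquad \Omega_M^\ve=\Omega\setminus\Omega_F^\ve ,
\]
where $k\in\mathbb Z^3$ ranges over the indices with $\dist(\ve R(\ve k_3)k,\R^3\setminus\Omega_W)>3\ve$. Thus the fibres are cylinders of radius $a\ve$, at distance at least $(1-2a)\ve$ from each other and from $\partial\Omega$. All results remain valid if the ends of the cylinders are rounded off, in one fixed way at scale $\ve$. We write $\chi^\ve$ for the characteristic function of $\Omega^\ve_M$.

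Let $\bS$ be the space of symmetric $3\times3$ matrices and $\be(u)=(\nabla u+\nabla u^T)/2$. The mobile species are collected in $c\in\R^n$ and the immobile ones in $b\in\R^m$. The stiffness of the matrix may depend on all of them:
\[
\E(\chi,c,b)=\chi\,\E_M(c,b)+(1-\chi)\,\E_F(x),\qquad \chi\in\{0,1\}.
\]
Writing $A_T=(0,T)\times A$ for a set $A$, we consider
\begin{equation}\label{micro}
\begin{aligned}
-\dv\big(\E(\chi^\ve,c,b)\,\be(u)\big)&=0 &&\text{in }\Omega_T,\\
\partial_t b&=\chi^\ve F(c,b,\be(u)) &&\text{in }\Omega_T,\\
\partial_t c-D\Delta c&=G(c,b,\be(u)) &&\text{in }(\Omega_M^\ve)_T,
\end{aligned}
\end{equation}
with
\begin{equation}\label{bc}
\begin{gathered}
\E(\chi^\ve,c,b)\,\be(u)\nu=g\ \text{ on }\partial\Omega,\qquad
D\partial_\nu c=\mathbf 1_{\Gamma_{\mathcal I}}J(c,u)\ \text{ on }\partial\Omega_M^\ve,\\
c(0)=c_0,\qquad b(0)=b_0 .
\end{gathered}
\end{equation}
The traction $g$ includes the turgor pressure. The values of $b$ inside the fibres play no role. The functions $\E_M$, $F$ and $G$ may be different in $\Omega_W$ and in $\Omega_{ML}$, which we suppress in the notation.

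\section{Well-posedness results for the microscopic model}\label{sec:wp}

Fix $\omega\in(0,1)$ and $L\ge1$. Let $\mathcal E$ be the set of symmetric linear maps of $\bS$ with spectrum in $[\omega,1/\omega]$. A locally Lipschitz function $F$ on $\R^n\times\R^m\times\bS$ has \emph{order} $q\ge0$ if
\begin{equation}\label{order}
|F|+|\nabla_{c,b}F|+(1+|\xi|)\,|\nabla_\xi F|\le L(1+|\xi|)^q\quad\text{for almost all }(c,b,\xi).
\end{equation}
It is \emph{saturating} if it has order $0$. In that case
\begin{equation}\label{sat}
|F(c,b,\xi)-F(c',b',\xi')|\le C\Big(|c-c'|+|b-b'|+\frac{|\xi-\xi'|}{1+|\xi|+|\xi'|}\Big).
\end{equation}
To see this, integrate along the segment if the last quotient is at most $1/4$, and use $|F|\le L$ otherwise.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item $\E_F:\overline\Omega\to\mathcal E$ and $\E_M:\R^n\times\R^m\to\mathcal E$ are $L$-Lipschitz. The matrix $D$ is constant, diagonal and positive definite.
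\item $F$ has order $2$ and $G$ has order $1$. The function $J$ is $L$-Lipschitz and $|J(c,u)|\le L(1+|u|)$.
\item $g\in C([0,T];L^2(\partial\Omega))$ has zero resultant force and moment, $c_0\in L^2(\Omega)$ and $b_0\in L^\infty(\Omega)$.
\end{enumerate}
\end{assumption}

\begin{remark}\rm
The bounds are uniform in the concentrations. For the calcium--pectin reactions this is arranged by a truncation that is never active, see the Appendix. Let $\sigma=\E_M(c,b)\xi$ and $K>0$. The rates $(\tr\sigma)^+/(K+|\sigma|)$ and $|\sigma|^j/(K+|\sigma|^j)$, $j\ge1$, are saturating. The examples $(\tr\sigma)^+$ and $(\tr\sigma)^+/(K+(\tr\sigma)^+)$ of \cite{P26} have order $1$ and are not saturating. The damage law $F=-(\frac12\E_M'(b)\xi:\xi-K)^+$, with $\E_M'$ Lipschitz, has order $2$.
\end{remark}

Assumption~\ref{ass} is in force from now on. Let $\cW(\Omega)$ be the space of $u\in H^1(\Omega)^3$ such that $u$ and the skew part of $\nabla u$ have mean zero.

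\begin{definition}
A weak solution of \eqref{micro}--\eqref{bc} consists of $u\in L^\infty(0,T;\cW(\Omega))$, $b\in W^{1,\infty}(0,T;L^1(\Omega))$ and $c\in L^2(0,T;H^1(\Omega^\ve_M))$ with $\partial_tc\in L^2(0,T;H^1(\Omega^\ve_M)')$, such that the initial conditions hold, the equation for $b$ holds almost everywhere, and for almost all $t$
\begin{gather*}
\int_\Omega\E(\chi^\ve,c,b)\be(u):\be(\phi)=\int_{\partial\Omega}g\cdot\phi,\\
\langle\partial_tc,\psi\rangle+\int_{\Omega_M^\ve}D\nabla c:\nabla\psi=\int_{\Omega_M^\ve}G(c,b,\be(u))\cdot\psi+\int_{\Gamma_{\mathcal I}}J(c,u)\cdot\psi
\end{gather*}
for all $\phi\in H^1(\Omega)^3$ and $\psi\in H^1(\Omega_M^\ve)^n$.
\end{definition}

We use two known facts. First, there is a linear extension operator from $\Omega_M^\ve$ to $\Omega$ that is bounded in $L^2$ and in $H^1$, uniformly in $\ve$, see \cite[Section~3]{P26}. We identify $c$ with its extension. Second, there are $p\in(2,3]$ and $C$, depending only on $\Omega$ and $\omega$, such that for every measurable $\A:\Omega\to\mathcal E$ the equilibrium $u\in\cW(\Omega)$ with stiffness $\A$ and traction $g$ satisfies the Meyers estimate
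\begin{equation}\label{meyers}
\|u\|_{W^{1,p}(\Omega)}\le C\|g\|_{L^2(\partial\Omega)} .
\end{equation}
Indeed, the elasticity operator is bounded on the interpolation scale of the spaces $W^{1,p}$ modulo rigid motions, and is invertible for $p=2$. By Shneiberg's theorem it is invertible, with uniform bounds, for $p$ near $2$, cf.~\cite{HJKR}.

Solutions will be constructed from the \emph{problem with delay} $\tau\ge0$. In it the arguments $(c,b)$ of $\E$, $F$, $G$ and $J$ are replaced by $(\tilde c,\tilde b)(t)=(c,b)(t-\tau)$, with $(c,b)=(0,b_0)$ at negative times.

\begin{lemma}\label{lem:apriori}
Let $(u_k,c_k,b_k)$ be weak solutions with parameters $\ve_k\in(0,1]$ and delays $\tau_k\ge0$, $\tau_k\to0$. Put $\A_k=\E(\chi^{\ve_k},\tilde c_k,\tilde b_k)$ and $\sigma_k=\A_k\be(u_k)$. Then $\tilde b_k-b_k\to0$ in $L^1(\Omega_T)$, and along a subsequence
\[
\begin{aligned}
&u_k\overset{*}\rightharpoonup u\ \text{ in }L^\infty(0,T;W^{1,p}(\Omega)),\qquad c_k\rightharpoonup c\ \text{ in }L^2(0,T;H^1(\Omega)),\\
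&u_k\to u,\quad c_k\to c,\quad\tilde c_k\to c\quad\text{in }L^2(\Omega_T)\text{ and in }L^2((\partial\Omega)_T),\\
&\sigma_k\rightharpoonup\sigma\ \text{ in }L^p(\Omega_T),\qquad \sigma_k:\be(u_k)\rightharpoonup\sigma:\be(u)\ \text{ in }L^1(\Omega_T).
\end{aligned}
\]
\end{lemma}

\begin{proof}
By \eqref{meyers}, $u_k$ is bounded in $L^\infty(0,T;W^{1,p})$. Hence $\partial_tb_k$ is bounded in $L^\infty(0,T;L^1)$, which gives the first claim. The source and the flux in the equation for $c_k$ are bounded in $L^\infty(0,T;L^2)$. The energy estimate therefore bounds $c_k$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and $\partial_tc_k$ in $L^2(0,T;H^1(\Omega_M^{\ve_k})')$.

Let $\Delta_hv=v(\cdot+h)-v$. Pairing $\Delta_hc_k=\int_t^{t+h}\partial_tc_k$ with itself and using the extension gives $\|\Delta_hc_k\|^2_{L^2(\Omega_{T-h})}\le Ch$. Consequently $\|\Delta_h\A_k\|_{L^1(\Omega_{T-h})}\le Ch^{1/2}$. Subtract the equilibrium equations at times $t+h$ and $t$. By H\"older's inequality and \eqref{meyers},
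\[
\|\Delta_h\be(u_k)(t)\|_{L^2}\le C\|\Delta_hg(t)\|_{L^2}+C\|\Delta_h\A_k(t)\|_{L^1}^{1/2-1/p}.
\]
The strong convergences now follow from Simon's compactness theorem \cite{Sim} and the inequality $\|v\|_{L^2(\partial\Omega)}^2\le C\|v\|_{L^2}\|v\|_{H^1}$. For $\phi\in C_c^\infty(\Omega_T)$,
\[
\int\phi\,\sigma_k:\be(u_k)=-\int\sigma_k:(u_k\otimes\nabla\phi)\to-\int\sigma:(u\otimes\nabla\phi)=\int\phi\,\sigma:\be(u).
\]
The products are bounded in $L^{p/2}$, so they converge weakly in $L^1$.
\end{proof}

We next compare two evolutions at one material point. Let $\chi,\hat\chi\in\{0,1\}$, and consider functions of time with $\xi,\hat\xi\in L^2$ and
\begin{equation}\label{two}
\begin{aligned}
\partial_tb&=\chi F(c,\tilde b,\xi),&\quad\sigma&=\E(\chi,c,\tilde b)\xi,&\quad \mathcal G&=\chi G(c,\tilde b,\xi),\\
\partial_t\hat b&=\hat\chi F(\hat c,\hat b,\hat\xi),&\hat\sigma&=\E(\hat\chi,\hat c,\hat b)\hat\xi,& \hat{\mathcal G}&=\hat\chi G(\hat c,\hat b,\hat\xi),
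\end{aligned}
\end{equation}
where $b(0)=\hat b(0)$. Unless there is a delay, $\tilde b=b$. Put $|z|_*=\min\{1,|z|\}$, $\Theta(z)=\sqrt{1+|z|^2}-1$ and
\[
z=b-\hat b,\qquad\eta=\xi-\hat\xi,\qquad P=(\sigma-\hat\sigma):\eta,\qquad
\delta=\min\big\{1,\ \chi|c-\hat c|+|\tilde b-b|+|\chi-\hat\chi|\big\}.
\]

\begin{lemma}\label{lem:point}
Let $M\ge1+|\hat\xi|$ be square integrable in time. With constants depending only on $\omega$ and $L$,
\begin{align}
|\sigma-\hat\sigma|+|\mathcal G-\hat{\mathcal G}|&\le C|\eta|+CM(|z|_*+\delta),\label{p1}\\
|\partial_tz|&\le C\big(M^2(|z|_*+\delta)+M|\eta|+|\eta|^2\big),\label{p2}\\
|\eta|^2&\le(2/\omega)P+CM^2(|z|_*^2+\delta^2).\label{p3}
\end{align}
Moreover, with the weight $\zeta(t)=\exp(-K_2\int_0^tM^2)$,
\begin{equation}\label{p4}
\zeta(t)\Theta(z(t))+\int_0^t\zeta|\eta|^2\le\int_0^t\zeta\,\big(K_1P+K_2M^2\delta^2\big).
\end{equation}
\end{lemma}

\begin{proof}
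Change $\xi$ to $\hat\xi$ first, and then the other arguments. By \eqref{order} this gives \eqref{p1}, \eqref{p2} and $|\sigma-\hat\sigma-\E(\chi,c,\tilde b)\eta|\le CM(|z|_*+\delta)$. The last bound, ellipticity and Young's inequality give \eqref{p3}. Since $|\nabla\Theta(z)|\le|z|_*\le1$, \eqref{p2} yields
\[
\partial_t\Theta(z)+|\eta|^2\le CM^2(|z|_*^2+\delta^2)+C|\eta|^2 .
\]
By \eqref{p3} and $|z|_*^2\le3\Theta(z)$, the right side is at most $K_1P+K_2M^2(\Theta(z)+\delta^2)$. Multiply by $\zeta$ and integrate.
\end{proof}

The function $M$ involves only the second strain in \eqref{two}. This allows us to dispense with $L^\infty$ bounds.

\begin{lemma}\label{lem:compact}
Let $A\subset\Omega$ be measurable and $t_1\le T$. Consider a sequence of pairs \eqref{two}, depending measurably on $x\in A$. Suppose that $1+|\hat\xi_k|\le M$ for a fixed $M\in L^2(A_{t_1})$, that $\delta_k\to0$ in measure, and that $P_k\rightharpoonup0$ in $L^1(A_{t_1})$. Then $\eta_k$, $\sigma_k-\hat\sigma_k$ and $\mathcal G_k-\hat{\mathcal G}_k$ tend to zero in $L^2(A_{t_1})$, and $z_k\to0$ in $C([0,t_1];L^1(A))$.
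\end{lemma}

\begin{proof}
The weight $\zeta(t,x)$ does not depend on $k$, and $0<\zeta\le1$ for almost every $x$. Integrate \eqref{p4} over $A$. The right side tends to zero, so $z_k(t)\to0$ in measure for each $t$. By dominated convergence $M^2(|z_k|_*+\delta_k)\to0$ in $L^1(A_{t_1})$. Integrating \eqref{p3} gives $\eta_k\to0$ in $L^2$. The other claims follow from \eqref{p1} and \eqref{p2}.
\end{proof}

\begin{theorem}\label{th:exist}
For every $T>0$ and $\ve\in(0,1]$, problem \eqref{micro}--\eqref{bc} has a weak solution. If some weak solution has strain in $L^2(0,T;L^\infty(\Omega))$, it is the only weak solution.
\end{theorem}

\begin{proof}
The problem with delay $\tau_k=T/k$ is solved successively on intervals of length $\tau_k$. On each of them $u_k$ solves a linear elliptic problem, $b_k$ is found by integration, and $c_k$ solves a linear heat equation. Take the subsequence and the limits $u,c$ of Lemma~\ref{lem:apriori}.

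Put $M=1+|\be(u)|$. For almost every $x$ the equation $\partial_tb=\chi^\ve F(c,b,\be(u))$, $b(0)=b_0$, has a unique solution on $[0,T]$, since its right side and its Lipschitz constant are bounded by $LM^2(\cdot,x)\in L^1(0,T)$. Compare $(\tilde c_k,b_k,\be(u_k))$ with $(c,b,\be(u))$, whose stress is $\hat\sigma=\E(\chi^\ve,c,b)\be(u)$. By Lemma~\ref{lem:apriori}, $\delta_k\to0$ in measure and
\[
P_k=\sigma_k:\be(u_k)-\sigma_k:\be(u)-\hat\sigma:\be(u_k-u)\rightharpoonup0\quad\text{in }L^1(\Omega_T).
\]
Lemma~\ref{lem:compact} shows that the stresses and the sources converge in $L^2$ to $\hat\sigma$ and $\chi^\ve G(c,b,\be(u))$. The boundary terms converge by Lemma~\ref{lem:apriori}. Hence $(u,c,b)$ is a weak solution.

Now let $(u,c,b)$ and $(\hat u,\hat c,\hat b)$ be weak solutions with $M(t)=1+\|\be(\hat u)(t)\|_{L^\infty}\in L^2(0,T)$. Set $I(t)=\int_0^tM^2\|c-\hat c\|^2_{L^2}$. The weight $\zeta$ depends only on $t$ and is bounded below, and $\int_\Omega P=0$ by equilibrium. So \eqref{p4} gives $\int_\Omega\Theta(z(t))+\int_0^t\|\eta\|_{L^2}^2\le CI(t)$. With \eqref{p1} we obtain
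\begin{equation}\label{ws1}
\int_0^t\big(\|\be(u-\hat u)\|_{L^2}^2+\|\mathcal G-\hat{\mathcal G}\|_{L^2}^2\big)\le CI(t).
\end{equation}
The energy estimate for $c-\hat c$, with the trace and Korn inequalities, reads
\begin{equation}\label{ws2}
\|(c-\hat c)(t)\|_{L^2}^2\le C\int_0^t\big(\|\be(u-\hat u)\|_{L^2}^2+\|\mathcal G-\hat{\mathcal G}\|_{L^2}^2\big).
\end{equation}
Thus $I'\le CM^2I$. Therefore $I=0$ and the solutions coincide.
\end{proof}

We turn to regularity. A \emph{regular geometry} is a domain $U\subset\R^3$ together with a closed union $\Sigma\subset\overline U$ of disjoint surfaces, containing $\partial U$. The components of $U\setminus\Sigma$ are called \emph{phases}. We require, for some $R_0>0$, that in each ball of radius $R_0$ centred on $\Sigma$ the set $\Sigma$ is the graph, over its tangent plane, of a function with second derivatives bounded by $1/R_0$. The two sides of the graph must belong to different phases, or one of them must lie outside $U$.

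Fix $\alpha\in(0,1/2)$. Taking suprema over points $y\ne y'$ in the same phase, we set
\[
[v]_\alpha=\sup\frac{|v(y)-v(y')|}{|y-y'|^\alpha},\qquad\|v\|_\alpha=\|v\|_{L^\infty}+[v]_\alpha,\qquad
\osc_v(r)=\sup_{|y-y'|\le r}|v(y)-v(y')| .
\]
In the usual Schauder estimate the seminorm of the coefficients is multiplied by the supremum of the strain. In the next lemma it is multiplied only by the strain at the two points being compared.

\begin{lemma}\label{lem:schauder}
There are $\delta_0\in(0,1)$ and $C$, depending only on $\alpha,\omega,L,R_0$, with the following property. In a regular geometry let $\A:U\to\mathcal E$ satisfy $[\A]_\alpha<\infty$. Let $u$ be a weak solution of $\dv(\A\be(u))=0$ in $U$, with traction $g$ on $\partial U$ and $\|g\|_{C^\alpha}\le L$. Write $e=\be(u)$ and suppose that
\[
H=1+\sup_y\|e\|_{L^2(U\cap B_1(y))}<\infty,\qquad \osc_\A(4r_0)+r_0^\alpha\le\delta_0
\]
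for some $r_0>0$. Put $\Lambda=[\A]_\alpha+r_0^{-2}H$. Then $\|e\|_{L^\infty}\le C\Lambda^{3/(2\alpha)}H$, and for $y,y'$ in the same phase
\begin{equation}\label{rel}
|e(y)-e(y')|\le C\Lambda\,|y-y'|^\alpha\big(1+|e(y)|+|e(y')|\big).
\end{equation}
\end{lemma}

\begin{proof}
For $r\le r_0$ put $\varpi(r)=\osc_\A(4r)+r^\alpha$, so that $\varpi(r)\le\min\{\delta_0,2\Lambda r^\alpha\}$. Taking $\delta_0$ small makes $r_0$ small in terms of $R_0$.

\emph{Step 1: comparison with a flat problem.} Fix $y\in U\setminus\Sigma$ and let $d=\dist(y,\Sigma)$. If $d<R_0/2$, choose Cartesian coordinates with origin $y$ in which a nearest point of $\Sigma$ is $\bar y=(0,0,-d)$. Locally $\Sigma=\{x_3=-d+\varphi(x')\}$, where $\varphi(0)=0$ and $\nabla\varphi(0)=0$. If $d\ge R_0/2$, put $\varphi=0$; the plane $\{X_3=-d\}$ then plays no role. The map $\psi(X)=(X',X_3+\varphi(X'))$ preserves volume, and $|\nabla\psi-\mathbf I|\le Cr$ on $B_r$.

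Let $Q_r^+=B_r\cap\{X_3>-d\}$. Put $Q_r=Q_r^+$ if $\bar y\in\partial U$ and $Q_r=B_r$ otherwise. We write $\|\cdot\|_r$ for the root mean square over $Q_r$. These sets are convex and contain a half-ball, so Korn's inequalities hold on them with uniform constants. Let $\bar\A=\A(y)$ above the plane. Below it, in the case of an interface, let $\bar\A$ be the limit of $\A$ at $\bar y$ from that side. Then $|\A\circ\psi-\bar\A|\le\varpi(r)$ on $Q_r$. If $\bar y\in\partial U$, choose $\xi_0\in\bS$ with $(\bar\A\xi_0)\nu(\bar y)=g(\bar y)$ and $|\xi_0|\le C$. Otherwise let $\xi_0=0$. Put $f=e\circ\psi-\xi_0$.

Let $V_r$ consist of the $\phi\in H^1(Q_r)^3$ that vanish on $\partial B_r$. Let $\mathcal H_r$ be the space of strains $h$ of $H^1$ displacements on $Q_r$ with $\int_{Q_r}\bar\A h:\be(\phi)=0$ for all $\phi\in V_r$. We claim that there is $h\in\mathcal H_r$ with
\begin{equation}\label{approx}
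\|f-h\|_r\le C\varpi(r)(1+\|f\|_r).
\end{equation}
Subtract a rigid motion from $u$ so that $(\nabla u)\circ\psi$ has symmetric mean over $Q_r$. For $\tilde u=u\circ\psi$, Korn's inequality gives $\|\nabla\tilde u\|_r\le C\|e\circ\psi\|_r+Cr\|\nabla\tilde u\|_r$, and the last term can be absorbed. Hence $v=\tilde u-\xi_0X$ satisfies $\|\be(v)-f\|_r\le Cr(1+\|f\|_r)$. Testing the equation for $u$ with $\phi\circ\psi^{-1}$ gives
\[
|Q_r|^{-1}\Big|\int_{Q_r}\bar\A\be(v):\be(\phi)\Big|\le C\varpi(r)(1+\|f\|_r)\|\nabla\phi\|_r\qquad(\phi\in V_r).
\]
In the boundary case we used that the transformed traction differs from $g(\bar y)$ by at most $Cr^\alpha$, and that the integral of $|\phi|$ over the flat face is at most $\int_{Q_r}|\nabla\phi|$. Let $v'$ be the projection of $v$ onto $V_r$ for the energy of $\bar\A$. Then $h=\be(v-v')$ satisfies \eqref{approx}.

\emph{Step 2: one-step decay.} Let $\mathcal P_r$ consist of the elements of $\mathcal H_r$ that are constant on each side of the plane. Across an interface such a field $p$ jumps by the symmetric part of a matrix $v\otimes(0,0,1)$. Continuity of the traction determines $v$, with $|v|\le C|p(0)|$. Hence in all cases
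\[
\sup|p|\le C|p(0)|\le C\|p\|_r\qquad(p\in\mathcal P_r).
\]
Elements of $\mathcal H_r$ satisfy $|\nabla h|\le Cr^{-1}\|h\|_r$ in $Q_{r/2}$, on each side of the plane. This is the classical estimate for constant coefficients and a flat interface or boundary \cite{ADN,CKV,LN}. Let $\lambda\le1/4$. If the plane meets $B_{\lambda r}$, the one-sided limits of $h$ at $\bar y$ define an element of $\mathcal P_{\lambda r}$. Otherwise the constant $h(0)$ does. Applying this to $h-p$ with $p\in\mathcal P_r$, we get
\begin{equation}\label{decay}
\min_{p'\in\mathcal P_{\lambda r}}\|h-p'\|_{\lambda r}\le C\lambda\min_{p\in\mathcal P_r}\|h-p\|_r .
\end{equation}

Let $r_k=\lambda^kr_0$, and let $p_k\in\mathcal P_{r_k}$ be closest to $f$. Put $E_k=\|f-p_k\|_{r_k}$, $\mu_k=1+|p_k(0)|$ and $\varpi_k=\varpi(r_k)$. By \eqref{approx} and \eqref{decay},
\[
E_{k+1}\le C\lambda E_k+C\lambda^{-3/2}\varpi_k(E_k+\mu_k).
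\]
Since $2\alpha<1$, we can fix $\lambda$ so that $s=\lambda^\alpha\le1/2$ and $C\lambda\le s^2/4$. Put $\rho=s^2/2$. For small $\delta_0$ we obtain, with $C_1$ independent of $\delta_0$,
\begin{equation}\label{rec}
E_{k+1}\le\rho E_k+C_1\varpi_k\mu_k,\qquad|p_{k+1}(0)-p_k(0)|\le C_1E_k .
\end{equation}
The second inequality holds because $\|p_{k+1}-p_k\|_{r_{k+1}}\le2\|f-p_k\|_{r_{k+1}}$. Iterating the first gives
\begin{equation}\label{sum}
E_i\le\rho^iE_0+C_1\sum_{l<i}\rho^{i-1-l}\varpi_l\mu_l .
\end{equation}

\emph{Step 3: the strain at coarse scales is controlled by the strain at a fine scale.} Fix $k$ and let $S=\max_{l\le k}s^{-l}\mu_l$. Using $\varpi_l\le\delta_0$ in \eqref{sum}, we find $E_i\le s^i(E_0+2C_1\delta_0S/s)$ for $i\le k$. Thus for $l\le k$
\[
\mu_l\le\mu_k+C_1\sum_{l\le i<k}E_i\le\mu_k+2C_1s^l\big(E_0+2C_1\delta_0S/s\big).
\]
If $8C_1^2\delta_0\le s$, this implies $S\le2s^{-k}\mu_k+4C_1E_0$, that is,
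\[
\mu_l\le2s^{l-k}\mu_k+4C_1s^lE_0\qquad(l\le k).
\]
Insert this in \eqref{sum} with $i=k$. Use $\varpi_l\le2\Lambda r_0^\alpha s^l$ with the first term and $\varpi_l\le1$ with the second. Since $\sum_{l<k}\rho^{k-1-l}s^{2l-k}\le2s^{k-2}$ and $E_0\le Cr_0^{-3/2}H\le C\Lambda r_0^\alpha$, we arrive at
\begin{equation}\label{Ek}
E_k\le Cs^k\big(\Lambda r_0^\alpha\mu_k+E_0\big)\le C\Lambda r_k^\alpha\mu_k .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{rec} and \eqref{Ek}, $|p_{i+1}(0)-p_i(0)|\le C_2\Lambda r_i^\alpha\mu_i$ for some $C_2\ge1$. Consider the indices $k$ with $C_2\Lambda r_k^\alpha\le1/2$. For such $k$, all $\mu_i$ with $i\ge k$ are comparable to $\mu_k$. Hence $e^*(y)=\xi_0+\lim_i p_i(0)$ exists, and
\begin{equation}\label{camp}
r_k^{-3/2}\|e-e^*(y)\|_{L^2(\psi(Q^+_{r_k}))}\le C\Lambda r_k^\alpha(1+|e^*(y)|).
\end{equation}
In particular $e^*=e$ almost everywhere. The first such index is positive, because $\Lambda r_0^\alpha\ge1$. So it has $r_k\ge C^{-1}\Lambda^{-1/\alpha}$, and $|e^*(y)|\le C\mu_k\le Cr_k^{-3/2}H$ gives the $L^\infty$ bound.

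Estimate \eqref{rel} is trivial unless $\Lambda|y-y'|^\alpha$ is smaller than a fixed small constant. In that case choose $k$ with $r_{k+1}<4|y-y'|\le r_k$. Then \eqref{camp} holds at both $y$ and $y'$. Both domains of integration contain the part of $B_{|y-y'|}(y)$ that lies in the common phase, and this set has measure at least $r_k^3/C$. Now \eqref{rel} follows from the triangle inequality.
\end{proof}

We apply this first with the mobile species prescribed, in a form that also covers the cell problem. In a regular geometry let $\chi$ be constant on each phase, and let $c$ be given with $[c(t)]_\alpha$ bounded on $(0,T)$. Denote by $\mathcal S(t,b)$ the equilibrium strain for the stiffness $\E(\chi,c(t),b)$ under one of two loadings.
\begin{itemize}
\item[(I)] $U=\Omega$ and the traction $g(t)$ is bounded in $C^\alpha(\partial\Omega)$. We put $N(t)=1$.
\item[(II)] $U=\R^3$, all fields are periodic with respect to a lattice, and the displacement is $\xi(t)X$ plus a periodic function, where $\xi\in L^2(0,T;\bS)$. We put $N(t)=1+|\xi(t)|$ and take $L^2$ norms over a period cell.
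\end{itemize}
A solution of
\begin{equation}\label{frozen}
\partial_tb=\chi F\big(c,b,\mathcal S(t,b)\big),\qquad b(0)=b_0,
\end{equation}
is called \emph{regular} on $[0,t_1]$ if $\|b(t)\|_\alpha$ is bounded there.

\begin{lemma}\label{lem:frozen}
For every $K$ there is $C_K$ such that
\begin{equation}\label{Sbound}
\|\mathcal S(t,b)\|_\alpha\le C_KN(t)\quad\text{whenever }\|b\|_\alpha\le K.
\end{equation}
If $\|b_0\|_\alpha<\infty$, then \eqref{frozen} has a unique regular solution for a positive time, and it can be continued as long as $\|b(t)\|_\alpha$ stays bounded. If $F$ is saturating, the solution is regular on $[0,T]$, and with $C$ independent of $\xi$ and $b_0$
\begin{equation}\label{dexp}
[b(t)]_\alpha\le\Big(2+[b_0]_\alpha+\int_0^tN\Big)^{C\exp(Ct)} .
\end{equation}
\end{lemma}

\begin{proof}
The energy estimate gives $H\le CN(t)$ in Lemma~\ref{lem:schauder}. That lemma implies \eqref{Sbound}; in case (II) apply it with $|\xi|=1$ and use linearity. If $\|b\|_\alpha,\|b'\|_\alpha\le K$, the energy estimate then gives $\|\mathcal S(t,b)-\mathcal S(t,b')\|_{L^2}\le C_KN\|b-b'\|_{L^2}$. So on this set the right side of \eqref{frozen} is bounded by $C_KN^2$ in $\|\cdot\|_\alpha$, and is $C_KN^2$-Lipschitz in $L^2$. Take $K=\|b(t_0)\|_\alpha+1$. Picard's map is a contraction of the complete space $\{b\in C([t_0,t_1];L^2):\|b(t)\|_\alpha\le K\}$ when $C_K\int_{t_0}^{t_1}N^2\le1/2$. This proves local existence, uniqueness and the continuation statement.

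Let $F$ be saturating. Put $\A(t)=\E(\chi,c(t),b(t))$ and $B(t)=2+[b(t)]_\alpha$, so that $[\A(t)]_\alpha\le CB(t)$. Since $|\partial_tb|\le L$,
\[
\osc_{\A(t)}(4r)\le CB(t_0)r^\alpha+2L^2(t-t_0)\qquad(t\ge t_0).
\]
Let $\tau_0=\delta_0/(4L^2)$. For $t_0\le t\le t_0+\tau_0$, Lemma~\ref{lem:schauder} therefore applies with one and the same radius $r_0=C^{-1}B(t_0)^{-1/\alpha}$. Combining \eqref{rel} with \eqref{sat} gives, as long as the solution exists,
\[
B(t)\le B(t_0)+C\int_{t_0}^t\big(B(s)+B(t_0)^{2/\alpha}N(s)\big)\,ds .
\]
This inequality is linear in $B(s)$. Hence $B(t)\le CB(t_0)^{2/\alpha}(1+\int_{t_0}^tN)$ on $[t_0,t_0+\tau_0]$. The step $\tau_0$ does not depend on the solution, and iteration gives \eqref{dexp}. Together with $\|b(t)\|_{L^\infty}\le\|b_0\|_{L^\infty}+Lt$, this excludes blow-up.
\end{proof}

\begin{theorem}\label{th:reg}
Let $F$ be saturating. Suppose that the fibre ends are rounded, and that $\partial\Omega$, $\partial\Omega_F^\ve$ and $\Omega\cap\partial\Omega_W$ are disjoint smooth compact surfaces. Let $g$ be bounded in $C^\alpha(\partial\Omega)$, $c_0\in C^\alpha(\overline\Omega)$ and $\|b_0\|_\alpha<\infty$. Then for every $T$, problem \eqref{micro}--\eqref{bc} has exactly one weak solution, and $\|b(t)\|_\alpha+\|\be(u)(t)\|_\alpha$ is bounded on $(0,T)$.
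\end{theorem}

\begin{proof}
Let $(u,c,b)$ be any weak solution. Each component of $c$ solves a heat equation in the smooth domain $\Omega_M^\ve$, with source in $L^\infty(0,T;L^2)$ and Neumann datum in $L^\infty(0,T;L^4(\partial\Omega_M^\ve))$. The Neumann heat kernel satisfies
\[
|k_t(x,y)|+t^{1/2}|\nabla_xk_t(x,y)|\le Ct^{-3/2}\exp\big(-|x-y|^2/(Ct)\big)\qquad(t\le T),
\]
see \cite{EI}. So the norms of $k_t(x,\cdot)-k_t(x',\cdot)$ in $L^2(\Omega_M^\ve)$ and in $L^{4/3}(\partial\Omega_M^\ve)$ are at most $C|x-x'|^\alpha t^{-3/4-\alpha/2}$. This is integrable in $t$, and Duhamel's formula shows that $c(t)$ is bounded in $C^\alpha(\overline{\Omega_M^\ve})$.

For this $c$, Lemma~\ref{lem:frozen} in case (I) gives a regular solution $\hat b$ of \eqref{frozen} on $[0,T]$, with bounded strain. Apply \eqref{p4} to $b$ and $\hat b$, with constant $M$ and $\delta=0$. Since $\int_\Omega P=0$, we get $b=\hat b$. Thus every weak solution is regular, and Theorem~\ref{th:exist} gives uniqueness.
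\end{proof}

Saturation cannot be replaced by any positive order of growth, even without fibres and mobile species.

\begin{theorem}\label{th:blow}
Let $\Omega$ be the unit ball, $\Omega_W=\emptyset$, $g=\nu$, $T=2$ and $c_0=G=J=0$. For every $q>0$ there are $\E_M$ and $F$ satisfying Assumption~\ref{ass}, with $F$ of order $q$, and a Lipschitz function $b_0$, such that the following holds. The weak solution is unique on $[0,1)$, $\|\be(u)(t)\|_{L^\infty}\to\infty$ as $t\uparrow1$, and there is a continuum of weak solutions on $(0,2)$.
\end{theorem}

\begin{proof}
We may assume $q\le1$. Write $r=|x|$ and $\Pi=\mathbf I-x\otimes x/r^2$, and let $\E_0\xi=3\xi+(\tr\xi)\mathbf I$. For $\lambda\ge0$ put
\[
s=\frac\lambda{r+\lambda},\qquad\mu=\frac{(1+\lambda)^2}{2(1+3\lambda)},\qquad
u=\frac{\mu\,x}{r+\lambda},\qquad\mathbb B=(1-s^2)\,\Pi\otimes\Pi .
\]
The tensors $\E_0-2\mathbb B$ are uniformly positive definite. Indeed, let $\xi_1=\xi x\cdot x/r^2$ and $\xi_2=\Pi:\xi$, and write $|\xi|^2=\xi_1^2+\frac12\xi_2^2+|\xi'|^2$. Then the quadratic form is at least $4\xi_1^2+2\xi_1\xi_2+\frac12\xi_2^2+3|\xi'|^2$.

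The radial and tangential strains of $u$ are $e_r=se_t$ and $e_t=\mu/(r+\lambda)$. For the stiffness $\E_0-2\mathbb B$ the corresponding stresses are
\[
\sigma_r=(2+4s)\,e_t,\qquad\sigma_t=(1+s+4s^2)\,e_t .
\]
We have $r\partial_r\sigma_r=(8s^2-6s-2)e_t=2(\sigma_t-\sigma_r)$, and $\sigma_r=1$ at $r=1$. So $u$ is the equilibrium with traction $\nu$. This includes $\lambda=0$, where $u=x/(2r)\in H^1(\Omega)$. Note that $e_t\ge1/6$.

The internal variable is $b=(\vartheta,\mathbb B)$, where $\vartheta$ is a clock with $\partial_t\vartheta=1$ and $\vartheta(0)=-1$. Let $\E_M(b)$ be the nearest-point projection of $\E_0-2\mathbb B$ onto the convex set $\mathcal E$. We take $\omega$ so small that the tensors above are not moved. For $\xi\in\bS$ with least eigenvalue $\xi_-$, put $\xi^\circ=\xi-\xi_-\mathbf I$. Let $\|\cdot\|$ be the operator norm and $\bar\vartheta$ the truncation of $\vartheta$ to $[-1,1]$. Define the $\mathbb B$-component of $F$ by
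\[
F_{\mathbb B}(b,\xi)=-2\bar\vartheta\,\max\{\|\xi\|,\tfrac16\}^{2q-3}\,|\xi_-|^{2-q}\,\frac{\xi^\circ\otimes\xi^\circ}{\|\xi^\circ\|}.
\]
The last factor, extended by zero where $\xi^\circ=0$, is Lipschitz. So $F_{\mathbb B}$ is locally Lipschitz and $q$-homogeneous for $\|\xi\|\ge1/6$, and $F$ has order $q$. On the strains above, $\xi^\circ=(1-s)e_t\Pi$, and for $0\le t\le2$
\[
F_{\mathbb B}=-2(t-1)\,e_t^{\,q}\,s^{2-q}(1-s)\,\Pi\otimes\Pi .
\]
If $\lambda=\lambda(t)$ is Lipschitz, then $\partial_t\mathbb B=-2\lambda'\,s(1-s)(r+\lambda)^{-1}\,\Pi\otimes\Pi$. Both expressions vanish when $\lambda=0$. They agree for $\lambda>0$ provided that $\lambda'=(t-1)\mu^q\lambda^{1-q}$.

The function $V(\lambda)=\int_0^\lambda\mu(l)^{-q}l^{q-1}dl$ is an increasing bijection of $[0,\infty)$ with locally Lipschitz inverse. For each $\ell\in[0,1/2]$ we therefore obtain a weak solution by setting
\[
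V(\lambda(t))=\tfrac12(1-t)^2\quad(t\le1),\qquad V(\lambda(t))=\big(\tfrac12(t-1)^2-\ell\big)^+\quad(t\ge1).
\]
These solutions are distinct. Their common initial datum is Lipschitz, since $1-s^2=r(r+2\lambda)/(r+\lambda)^2$ and $\lambda(0)>0$. For $t<1$ the supremum of $e_t$ is $\mu/\lambda(t)$, which is finite and tends to infinity as $t\uparrow1$. Uniqueness before time $1$ follows from Theorem~\ref{th:exist}.
\end{proof}

\section{Derivation of the macroscopic problem}\label{sec:hom}

We return to the Lipschitz geometry of Section~\ref{sec:model} and to arbitrary weak solutions.

The map $x\mapsto R(x_3)^{-1}x$ is a volume-preserving $C^2$ diffeomorphism of $\R^3$. Its last two components are
\[
\Phi(x)=\big(-x_1\sin\gamma(x_3)+x_2\cos\gamma(x_3),\ x_3\big).
\]
Let $Y=\R^2/\mathbb Z^2$, and write $\langle\cdot\rangle$ for the integral over $Y$. For functions $\psi(t,x,y)$ and $v(y)$ put
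\[
[\psi]^\ve(t,x)=\psi\big(t,x,\Phi(x)/\ve\big),\qquad\nabla^x_yv=\nabla_yv\,\nabla\Phi(x).
\]
For $\R^3$-valued $v$, let $\be^x_y(v)$ be the symmetric part of $\nabla^x_yv$. Define the shear
\[
w(x)=\gamma'(x_3)\big(x_1\cos\gamma(x_3)+x_2\sin\gamma(x_3)\big).
\]
For $x\in\Omega_W$ let $\chi(x,\cdot)$ vanish on the ellipse $\{(y_1+w(x)y_2)^2+y_2^2<a^2\}$ and its $\mathbb Z^2$-translates, and equal $1$ elsewhere. For $x\in\Omega_{ML}$ let $\chi(x,\cdot)=1$. Denote the jump set of $\chi(x,\cdot)$ by $\Gamma_x$.

\begin{lemma}\label{lem:geom}
$\chi^\ve-[\chi]^\ve\to0$ in measure on $\Omega$.
\end{lemma}

\begin{proof}
Let $|x_3-\ve k_3|\le\ve/2$ and $y=\Phi(x)/\ve-(k_2,k_3)$. By Taylor's formula, the last two components of $R(\ve k_3)^{-1}x/\ve-k$ are $y_1+w(x)y_2+O(\ve)$ and $y_2$. So the two functions differ only within distance $C\ve$ of $\partial\Omega_W$, or within distance $C\ve^2$ of the lateral surfaces of the fibres. These surfaces have total area $O(1/\ve)$.
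\end{proof}

A bounded sequence $v^\ve$ in $L^2(\Omega_T)$ \emph{two-scale converges} to $v_0\in L^2(\Omega_T\times Y)$ if $\int v^\ve[\psi]^\ve\to\int\langle v_0\psi\rangle$ for all $\psi\in L^2(\Omega_T;C(Y))$. The convergence is \emph{strong} if the $L^2$ norms converge too. In the coordinates $R(x_3)^{-1}x$ this is the usual notion, with test functions independent of the first fast variable. We may therefore use the following results of \cite{All,Ngu}.
\begin{itemize}
\item Bounded sequences have two-scale convergent subsequences.
\item If $\psi\in L^2(\Omega_T;C(Y))$, then $[\psi]^\ve$ two-scale converges strongly to $\psi$.
\item If $v^\ve\rightharpoonup v$ in $L^2(0,T;H^1(\Omega))$, then along a subsequence $\nabla v^\ve$ two-scale converges to $\nabla v+\nabla_y^xv_1$, for some $v_1\in L^2(\Omega_T;H^1(Y))$.
\end{itemize}

We call a jointly measurable function $\psi$ \emph{admissible} if it is continuous in $y$ off $\Gamma_x$ and $\sup_y|\psi|\in L^2(\Omega_T)$. Let $\beta_j=\min\{1,j\dist(y,\Gamma_x)\}$. Then $\beta_j\psi\in L^2(\Omega_T;C(Y))$. The remainder is dominated by $(1-\beta_j)\sup_y|\psi|$, which lies in the same space and tends to zero in $L^2(\Omega_T\times Y)$. Hence the second statement above extends to admissible $\psi$. Moreover, if $v^\ve$ two-scale converges to $v_0$, then
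\begin{equation}\label{adm}
v^\ve[\psi]^\ve\rightharpoonup\langle v_0\psi\rangle\quad\text{in }L^1(\Omega_T),
\end{equation}
because admissibility is preserved under multiplication by functions in $L^\infty(\Omega_T)$.

The unit cell problem is now an evolution.

\begin{definition}
Let $x\in\Omega_W\cup\Omega_{ML}$, $\xi\in L^2(0,T;\bS)$, $\kappa\in L^2(0,T;\R^n)$ and $\beta\in\R^m$. The cell problem with data $(x,\xi,\kappa,\beta)$ is to find $\cb(t,y)$ and $v(t)\in H^1(Y)^3$ such that
\begin{equation}\label{cell}
\begin{gathered}
\ce=\xi+\be^x_y(v),\qquad\cs=\E(\chi,\kappa,\cb)\,\ce,\qquad\langle\cs:\be^x_y(\phi)\rangle=0\quad\text{for all }\phi\in H^1(Y)^3,\\
\partial_t\cb=\chi F(\kappa,\cb,\ce),\qquad\cb(0)=\beta .
\end{gathered}
\end{equation}
\end{definition}

The substitution $y=\nabla\Phi(x)X$ turns \eqref{cell} into case (II) of \eqref{frozen}, for fields that are constant along the fibre axis. For $x\in\Omega_W$ the fibres become round cylinders of radius $a$, at mutual distance at least $1-2a$. The lattice is generated by the images of $(1,0,0)$, $(0,1,0)$ and $(0,w(x),1)$ under $R(x_3)$. Since $w$ is bounded, Lemma~\ref{lem:frozen} applies with constants independent of $x$ and $\kappa$. H\"older norms are taken in the variable $X$.

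Given $u\in L^2(0,T;H^1(\Omega))$ and $c\in L^2(\Omega_T)$, the \emph{cell solution driven by} $(u,c)$ is the maximal regular solution $(\cb,\ce,\cs)(t,x,y)$ with data $(x,\be(u)(\cdot,x),c(\cdot,x),b_0(x))$. Its existence time $T^*(x)\in(0,T]$ is defined for almost every $x$. Let $A^{\tau,K}$ be the set of $x$ for which it exists on $[0,\tau]$ with $\|\cb(t,x,\cdot)\|_\alpha\le K$. Countably many of the sets $(0,\tau)\times A^{\tau,K}$ exhaust
\[
\mathcal R=\{(t,x)\in\Omega_T:\ t<T^*(x)\}.
\]

\begin{lemma}\label{lem:meas}
The sets $A^{\tau,K}$ are measurable. The restrictions of $\cb$, $\ce$ and $\cs$ to $(0,\tau)\times A^{\tau,K}$ are admissible, and $\sup_y|\ce|\le C_K(1+|\be(u)|)$ there.
\end{lemma}

\begin{proof}
The bound and the continuity in $y$ follow from \eqref{Sbound}. Consider the set of all data $(x,\xi,\kappa,\beta)$ with $x\in\Omega_W$ whose solution exists on $[0,\tau]$ with $\|\cb\|_\alpha\le K$. For two such data put $M=1+|\xi|+|\xi'|$. Since $\|\chi(x,\cdot)-\chi(x',\cdot)\|_{L^2(Y)}\le C|x-x'|^{1/2}$, the energy estimate and \eqref{order} give, in $L^2(Y)$,
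\[
\|\ce-\ce'\|+M^{-1}\|\partial_t(\cb-\cb')\|\le C_K|\xi-\xi'|+C_KM\big(\|\cb-\cb'\|+|\kappa-\kappa'|_*+|x-x'|^{1/2}\big).
\]
By Gr\"onwall's inequality, convergent data yield Cauchy sequences of solutions in $L^2((0,\tau)\times Y)$. The limit solves \eqref{cell} and inherits the H\"older bound. So the set of data is relatively closed, and the solution depends continuously on the data in it. The same holds for $x\in\Omega_{ML}$. Since the data depend measurably on $x$, so do the solutions. Pointwise representatives are obtained as limits of averages in $y$ within each phase.
\end{proof}

Let $(u^\ve,c^\ve,b^\ve)$ be weak solutions of \eqref{micro}--\eqref{bc}, with stresses $\sigma^\ve$ and sources $\mathcal G^\ve=\chi^\ve G(c^\ve,b^\ve,\be(u^\ve))$. Define the matrix fraction $\theta=\langle\chi\rangle$ and the usual effective diffusion matrix $\mathcal D$ by
\[
\mathcal D(x)\,l\cdot l=\min_{v\in H^1(Y)}\big\langle\chi\,|l+\nabla_y^xv|^2\big\rangle,\qquad l\in\R^3 .
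\]
Then $\theta=1-\pi a^2$ in $\Omega_W$, while $\theta=1$ and $\mathcal D=\mathbf I$ in $\Omega_{ML}$. The matrix $\mathcal D$ is uniformly positive definite because the fibres are uniformly separated.

\begin{lemma}\label{lem:limit}
Every sequence $\ve\to0$ has a subsequence along which the convergences of Lemma~\ref{lem:apriori} hold and $\mathcal G^\ve\rightharpoonup\mathcal G$ in $L^2(\Omega_T)$. The limits satisfy, in the weak sense,
\begin{equation}\label{macro}
\begin{aligned}
-\dv\sigma&=0&&\text{in }\Omega_T,&\qquad\sigma\nu&=g&&\text{on }\partial\Omega,\\
\theta\,\partial_tc_i-D_i\dv(\mathcal D\nabla c_i)&=\mathcal G_i&&\text{in }\Omega_T,&D_i\mathcal D\nabla c_i\cdot\nu&=\mathbf 1_{\Gamma_{\mathcal I}}J_i(c,u)&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
and $c(0)=c_0$. Let $(\hat\cb,\hat\ce,\hat\cs)$ be the cell solution driven by any pair $(\hat u,\hat c)$, and suppose that it is defined and admissible on a set $A_\tau$. Then
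\begin{equation}\label{dc}
\big(\sigma^\ve-[\hat\cs]^\ve\big):\big(\be(u^\ve)-[\hat\ce]^\ve\big)\rightharpoonup\big(\sigma-\langle\hat\cs\rangle\big):\be(u-\hat u)\quad\text{in }L^1(A_\tau).
\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence along which, in addition, $\be(u^\ve)$, $\sigma^\ve$ and $\nabla c^\ve$ two-scale converge to $e_0=\be(u)+\be_y^x(u_1)$, $\sigma_0$ and $\nabla c+\nabla_y^xc^1$. The equation for $\sigma=\langle\sigma_0\rangle$ follows from weak convergence. Test the microscopic equations with $\ve[\phi]^\ve$, where $\phi$ is smooth and compactly supported in $(t,x)$. Using Lemma~\ref{lem:geom} and \eqref{adm}, we find for almost all $(t,x)$ and all $\phi\in H^1(Y)$
\[
\langle\sigma_0:\be_y^x(\phi)\rangle=0,\qquad\big\langle\chi(\nabla c_i+\nabla_y^xc^1_i)\cdot\nabla_y^x\phi\big\rangle=0 .
\]
The second identity shows that $\chi^\ve\nabla c_i^\ve\rightharpoonup\mathcal D\nabla c_i$. Also $\chi^\ve c^\ve\rightharpoonup\theta c$ and $\chi^\ve c_0\rightharpoonup\theta c_0$, and the traces of $c^\ve$ and $u^\ve$ converge strongly. This gives the problem for $c$.

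Expand the product in \eqref{dc}. By Lemma~\ref{lem:apriori} and \eqref{adm} its weak limit is
\[
\sigma:\be(u)-\langle\sigma_0:\hat\ce\rangle-\langle\hat\cs:e_0\rangle+\langle\hat\cs:\hat\ce\rangle .
\]
Both $\sigma_0$ and $\hat\cs$ are orthogonal to all fields $\be_y^x(\phi)$. So each average of a product equals the product of the averages, which is \eqref{dc}.
\end{proof}

System \eqref{macro} is closed by the constitutive relations
\begin{equation}\label{law}
\sigma=\big\langle\E(\chi,c,\cb)\,\ce\big\rangle,\qquad\mathcal G=\big\langle\chi\,G(c,\cb,\ce)\big\rangle ,
\end{equation}
where $(\cb,\ce)$ is the cell solution driven by $(u,c)$. The first relation says that $\sigma=\E^{\rm hom}\be(u)$, where $\E^{\rm hom}(t,x)$ is the homogenized tensor of the cell with matrix stiffness $\E_M(c(t,x),\cb(t,x,y))$. It depends on the whole history of the strain at $x$.

By a \emph{solution of the macroscopic problem} we mean $u\in L^\infty(0,T;\cW(\Omega))$ and $c\in L^2(0,T;H^1(\Omega))$ such that the cell solution is regular on $[0,T]$ for almost every $x$, and \eqref{macro}, \eqref{law} and $c(0)=c_0$ hold.

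\begin{theorem}\label{th:hom}
Let $u,c,\sigma,\mathcal G$ be limits as in Lemma~\ref{lem:limit}, and let $(\cb,\ce)$ be the cell solution driven by $(u,c)$.
\begin{itemize}
\item[(i)] The relations \eqref{law} hold almost everywhere in $\mathcal R$. Moreover $\be(u^\ve)-[\ce]^\ve\to0$ and $b^\ve-[\cb]^\ve\to0$ in measure on $\mathcal R$.
\item[(ii)] If $F$ is saturating, then $(u,c)$ is a solution of the macroscopic problem on $(0,T)$, and $\be(u^\ve)\to\ce$ and $b^\ve\to\cb$ strongly two-scale.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $A=A^{\tau,K}$. For almost every $x\in A$, the triples $(c^\ve,b^\ve,\be(u^\ve))$ and $(c,[\cb]^\ve,[\ce]^\ve)$ form a pair \eqref{two} on $(0,\tau)$, with characteristic functions $\chi^\ve$ and $[\chi]^\ve$. We check the hypotheses of Lemma~\ref{lem:compact}. By Lemma~\ref{lem:meas} we can take $M=1+C_K(1+|\be(u)|)\in L^2(A_\tau)$. By Lemmas~\ref{lem:apriori} and \ref{lem:geom}, $\delta^\ve\to0$ in measure. By \eqref{dc} with $\hat u=u$, $P^\ve\rightharpoonup0$ in $L^1(A_\tau)$. Hence
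\[
\be(u^\ve)-[\ce]^\ve\to0,\qquad\sigma^\ve-[\cs]^\ve\to0,\qquad\mathcal G^\ve-[\chi G(c,\cb,\ce)]^\ve\to0\qquad\text{in }L^2(A_\tau),
\]
and $b^\ve-[\cb]^\ve\to0$ in $C([0,\tau];L^1(A))$. Taking weak limits gives \eqref{law} on $A_\tau$. These sets exhaust $\mathcal R$, which proves (i).

If $F$ is saturating, Lemma~\ref{lem:frozen} shows that the cell solution is regular on $[0,T]$ for almost every $x$. So the sets $A^{T,K}$ increase to a set of full measure. On each $(0,T)\times A^{T,K}$ the two-scale convergence is strong by the first part, since $b^\ve$ and $\cb$ are uniformly bounded. It extends to $\Omega_T$ because $\be(u^\ve)$ is bounded in $L^p$ with $p>2$.
\end{proof}

\begin{theorem}\label{th:uniq}
Suppose that the macroscopic problem has a solution $(\hat u,\hat c)$ whose cell strain satisfies $\hat\ce\in L^2(0,T;L^\infty(\Omega\times Y))$. For saturating $F$ it suffices that $\be(\hat u)\in L^\infty(\Omega_T)$. Then this is the only solution. For every family of weak solutions, as $\ve\to0$, $(u^\ve,c^\ve)\to(\hat u,\hat c)$ in $L^2(\Omega_T)$ and
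\[
\|\be(u^\ve)-[\hat\ce]^\ve\|_{L^2(\Omega_T)}+\|b^\ve-[\hat\cb]^\ve\|_{C([0,T];L^1(\Omega))}\to0 .
\]
\end{theorem}

\begin{proof}
The sufficient condition follows from \eqref{Sbound} and \eqref{dexp}. Put $M(t)=1+\|\hat\ce(t)\|_{L^\infty}$. Take limits $u,c,\sigma,\mathcal G$ as in Lemma~\ref{lem:limit}, and let $I(t)=\int_0^tM^2\|c-\hat c\|_{L^2}^2$. Compare $(c^\ve,b^\ve,\be(u^\ve))$ with $(\hat c,[\hat\cb]^\ve,[\hat\ce]^\ve)$ on $\Omega_T$.

The right side of \eqref{dc} has zero integral over $\Omega$ at almost every time, since $\sigma$ and $\langle\hat\cs\rangle$ balance the same traction. The weight $\zeta$ depends only on $t$. So \eqref{p4} gives
\[
\limsup_{\ve\to0}\Big(\int_\Omega\Theta(z^\ve(t))+\int_0^t\|\eta^\ve\|^2_{L^2}\Big)\le CI(t).
\]
By \eqref{p1}, Fatou's lemma and weak lower semicontinuity, \eqref{ws1} holds with $\hat{\mathcal G}=\langle\chi G(\hat c,\hat\cb,\hat\ce)\rangle$. The energy estimate for \eqref{macro} gives \eqref{ws2}. As in Theorem~\ref{th:exist}, $I=0$ and $(u,c)=(\hat u,\hat c)$. Lemma~\ref{lem:compact} now applies on $\Omega_T$ and gives the stated convergence. The limit does not depend on the subsequence, so the whole family converges.

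If $(u,c)$ is another solution, compare the two cell solutions at each point $(x,y)$. Then $\int_\Omega\langle P\rangle=0$, so integrating \eqref{p4} over $\Omega\times Y$ leads again to \eqref{ws1}. Together with \eqref{ws2} this gives $(u,c)=(\hat u,\hat c)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Neither diffusion of the cross-links nor averaging of the stress is needed to construct solutions of the coupled model. For saturating rates they are not needed for homogenization on arbitrary time intervals either. The resulting macroscopic law differs from that of \cite{P26}, where the matrix stiffness is uniform in each unit cell. Here cross-links respond to the stress concentrations near the fibres, and the effective tensor is that of a cell whose stiffness pattern evolves. Among the growth conditions \eqref{order}, saturation is exactly the condition that guarantees global regularity and uniqueness.

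Three questions remain open. We have proved uniqueness for the macroscopic problem only under the boundedness hypothesis of Theorem~\ref{th:uniq}, so the convergence in Theorem~\ref{th:hom} is along subsequences. For rates that do not saturate we do not identify the effective law after the time $T^*(x)$. Finally, the example in Theorem~\ref{th:blow} uses a tensor-valued internal variable, and we do not know whether the particular rates of \cite{P26} can produce blow-up.

\section*{Appendix}

The model of \cite{P26} involves an enzyme $p_E$, two forms of pectin $p_e,p_d$, calcium $n_c$, and new and stretched cross-links $n_b,n_s$. In this order, their production rates are
\[
0,\quad-R_e,\quad R_e-2R_d+2R_s,\quad R_s-R_d,\quad R_d-R_b-d_bn_b,\quad R_b-R_s-d_sn_s .
\]
The membrane fluxes of the first four species are $J_E-\gamma_Ep_E$, $J_e-\gamma_ep_e$, $-\gamma_dp_d$ and $J_c(u)-\gamma_cn_c$. Under \cite[Assumption~1]{P26}, the initial data are bounded and non-negative. The functions $R_\bullet$ and $J_\bullet$ are non-negative, each reaction stops when a species it consumes is absent, $R_e$ depends only on $(p_e,p_E)$, and
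\[
\begin{gathered}
J_e\le C,\qquad J_E\le C(1+p_e),\qquad J_c\le C(1+|u|),\\
R_d\le C(1+p_d),\qquad R_b\le Cn_b,\qquad R_s\le Cn_s(1+|\be(u)|).
\end{gathered}
\]
We allow $\E_M$ to be any locally Lipschitz, uniformly positive definite function of all the concentrations, in particular of the immobile species $n_s$. The species $n_b$ may be mobile or immobile. In the second case it has no trace, and the fluxes must not depend on it.

Replace each concentration $v$ by $\min\{v^+,K\}$ in $\E_M$, the rates and the fluxes. By the Lipschitz conditions of \cite{P26}, Assumption~\ref{ass} then holds with $F$ of order $1$. Testing with negative parts shows that all concentrations are non-negative. The bound on $u$ in $L^\infty(0,T;H^1)$ uses only the lower ellipticity constant, so it is independent of $K$.

A non-negative solution of a heat equation in $\Omega_M^\ve$, with source at most $f$ and membrane flux at most $j$, satisfies
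\[
\|v\|_{L^\infty((0,t)\times\Omega_M^\ve)}\le C\big(\|v(0)\|_{L^\infty}+\|f\|_{L^\infty(0,t;L^2)}+\|j\|_{L^\infty(0,t;L^4(\Gamma_{\mathcal I}))}\big).
\]
This is the standard Moser--Alikakos bound. It is uniform in $\ve$ by the extension property, as in \cite[Section~3]{P26}. It bounds $p_e$, then $p_E$, and hence $R_e$. Let $\bar p(t)$ be the supremum of $p_d$ up to time $t$. We obtain successively
\[
n_b(t)\le C\big(1+\bar p(t)\big),\qquad n_s(t)\le C\Big(1+\int_0^t\bar p\Big),\qquad\bar p(t)\le C\Big(1+\int_0^t\bar p\Big).
\]
Gr\"onwall's inequality bounds $p_d$, $n_b$ and $n_s$. The bound on $n_c$ follows because $u$ is bounded in $L^\infty(0,T;L^4(\partial\Omega))$. None of these bounds depends on $K$ or $\ve$. For large $K$ the truncation is therefore inactive, and the solutions constructed above solve the untruncated model.

\begin{thebibliography}{99}\small
\bibitem{ABD} H.~Abels, J.~Blawid, G.~Dolzmann, Local well-posedness of a model for stress-driven growth in the presence of nutrients, arXiv:2604.01812.
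\bibitem{ADN} S.~Agmon, A.~Douglis, L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964).
\bibitem{Ale} R.~Alexandre, Homogenisation and $\theta$-2 convergence, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 127 (1997).
\bibitem{All} G.~Allaire, Homogenization and two-scale convergence, \emph{SIAM J. Math. Anal.} 23 (1992).
\bibitem{And} C.~T.~Anderson, A.~Carroll, L.~Akhmetova, C.~Somerville, Real-time imaging of cellulose reorientation during cell wall expansion in Arabidopsis roots, \emph{Plant Physiol.} 152 (2010).
\bibitem{BJ} D.~Bresch, P.-E.~Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018).
\bibitem{Bri} M.~Briane, Three models of non periodic fibrous materials obtained by homogenization, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 27 (1993).
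\bibitem{CKV} M.~Chipot, D.~Kinderlehrer, G.~Vergara Caffarelli, Smoothness of linear laminates, \emph{Arch. Rational Mech. Anal.} 96 (1986).
\bibitem{CDK} J.~Choi, H.~Dong, S.~Kim, Refined regularity at critical points for linear elliptic equations, arXiv:2506.08281.
\bibitem{CH} S.~C.~Cowin, D.~H.~Hegedus, Bone remodeling I: theory of adaptive elasticity, \emph{J. Elasticity} 6 (1976).
\bibitem{DX} H.~Dong, L.~Xu, Gradient estimates for divergence form elliptic systems arising from composite material, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{EI} S.~D.~Eidel'man, S.~D.~Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, \emph{Trans. Moscow Math. Soc.} 23 (1970).
\bibitem{FCP} E.~Facca, F.~Cardin, M.~Putti, Towards a stationary Monge--Kantorovich dynamics: the Physarum polycephalum experience, \emph{SIAM J. Appl. Math.} 78 (2018).
\bibitem{FG} G.~A.~Francfort, A.~Garroni, A variational view of partial brittle damage evolution, \emph{Arch. Ration. Mech. Anal.} 182 (2006).
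\bibitem{HJKR} R.~Haller-Dintelmann, A.~Jonsson, D.~Knees, J.~Rehberg, Elliptic and parabolic regularity for second order divergence operators with mixed boundary conditions, \emph{Math. Methods Appl. Sci.} 39 (2016).
\bibitem{HMZ} J.~Haskovec, P.~Markowich, S.~Zampini, Variational relaxation and gradient flows for degenerate elliptic conductivity problems, arXiv:2610.33173.
\bibitem{KRZ} D.~Knees, R.~Rossi, C.~Zanini, A quasilinear differential inclusion for viscous and rate-independent damage systems in non-smooth domains, \emph{Nonlinear Anal. Real World Appl.} 24 (2015).
\bibitem{LN} Y.~Y.~Li, L.~Nirenberg, Estimates for elliptic systems from composite material, \emph{Comm. Pure Appl. Math.} 56 (2003).
\bibitem{Lio} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2}, Oxford University Press, 1998.
\bibitem{LM} P.-L.~Lions, N.~Masmoudi, Global solutions for some Oldroyd models of non-Newtonian flows, \emph{Chinese Ann. Math. Ser. B} 21 (2000).
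\bibitem{MT} J.~Monnier, L.~Trabucho, Existence and uniqueness of solution to an adaptive elasticity model, \emph{Math. Mech. Solids} 3 (1998).
\bibitem{Ngu} G.~Nguetseng, A general convergence result for a functional related to the theory of homogenization, \emph{SIAM J. Math. Anal.} 20 (1989).
\bibitem{P13} M.~Ptashnyk, Two-scale convergence for locally periodic microstructures and homogenization of plywood structures, \emph{Multiscale Model. Simul.} 11 (2013).
\bibitem{P26} M.~Ptashnyk, Locally periodic homogenization of multiscale models for plant tissue biomechanics, arXiv:2606.20939.
\bibitem{PS} M.~Ptashnyk, B.~Seguin, Homogenization of a system of elastic and reaction-diffusion equations modelling plant cell wall biomechanics, \emph{ESAIM Math. Model. Numer. Anal.} 50 (2016).
\bibitem{Sim} J.~Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987).
\bibitem{Tar} L.~Tartar, \emph{The General Theory of Homogenization}, Springer, 2009.
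\bibitem{Tei} E.~V.~Teixeira, Regularity for quasilinear equations on degenerate singular sets, \emph{Math. Ann.} 358 (2014).
\bibitem{WHH} S.~Wolf, K.~H\'ematy, H.~H\"ofte, Growth control and cell wall signaling in plants, \emph{Annu. Rev. Plant Biol.} 63 (2012).
\end{thebibliography}

\end{document}
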